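\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\X}{\mathcal{X}}

\title{Hunting on foot: the complexity of lions and of zero-visibility cops on planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{zero-visibility cops and robber} and in \emph{lions and contamination}, $k$ pursuers walk along the edges of a graph $G$ in order to catch an invisible evader who is as fast as they are. The two sides alternate in the first game and move simultaneously in the second. The least numbers of pursuers that guarantee capture are denoted by $c_0(G)$ and $\Li(G)$.

Computing $c_0(G)$ is known to be NP-hard, but membership in NP has remained undecided, and we know of no hardness result for $\Li(G)$. We determine the complexity of both games: deciding whether $c_0(G)\le k$ and deciding whether $\Li(G)\le k$ are PSPACE-complete, even for planar graphs of maximum degree three. A single reduction proves both statements. It develops the timer that Ben-Ameur, Gahlawat and Maddaloni used to prove NP-hardness of the hunting number.
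\end{abstract}

\section{Introduction}

A team of $k$ pursuers searches a connected graph $G$ for an evader they cannot see. In one step, each player may stay in place or cross one edge. In the \emph{zero-visibility cops and robber} game, the cops and the robber move in turn, and the robber loses as soon as he shares a vertex with a cop. In the \emph{lions and contamination} game everybody moves at once, and the evader also loses if he crosses a lion on an edge. The pursuers learn nothing while playing, so a strategy is just a list of $k$ walks.

For instance, one pursuer clears a path by walking from one end to the other, and two pursuers clear a cycle by leaving a vertex in opposite directions. What makes the games difficult is that guards can be borrowed. If the evader can enter a searched region only through a path of length $\ell$, this path may be left unattended for about $\ell$ steps.

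The zero-visibility game goes back to To\v{s}i\'c \cite{Tosic}. Dereniowski, Dyer, Tifenbach and Yang \cite{DDTY1} proved that the game is not monotone, that $c_0$ is bounded above in terms of pathwidth, and that it can stay bounded while the pathwidth grows. In \cite{DDTY2} they gave a linear-time algorithm for trees and proved NP-completeness on a restricted class of graphs. As far as we know, NP-hardness is still the best lower bound for the general problem.

The lions game was introduced on the square grid by Dumitrescu, Suzuki and \.Zyli\'nski \cite{DSZ}. Isoperimetric lower bounds for grids were obtained in \cite{Brass,Berger}, and monotone strategies were studied in \cite{BRM}. Kim, Woo and Shin \cite{KWS} recently showed that the lion number of a tree is its pathwidth or its pathwidth plus one, whereas three lions can clear graphs of arbitrarily large pathwidth. We are not aware of any hardness result for this game.

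More is known when the pursuers may jump to arbitrary vertices. Ben-Ameur, Gahlawat and Maddaloni \cite{BGM} proved that the hunters and rabbit game is NP-hard. Althoetmar, Schade and Sch\"urenberg \cite{ASS} did the same for firefighting, where the evader may stay still, and found instances that need strategies of superpolynomial length. Very recently, Ben-Ameur and Maddaloni \cite{BM} proved that both games are PSPACE-complete. All these reductions rely on large cliques or bicliques. Walking pursuers can imitate jumps through a guarded set of universal vertices, which suggests a way to transfer hardness on dense graphs. That way is closed for planar graphs and for graphs of bounded degree, which is the setting the lions game comes from.

It is also instructive to change the evader. If he is visible, the problem is EXPTIME-complete \cite{Kinnersley}. If he is invisible and arbitrarily fast, as in classical graph searching, recontamination does not help and the problem is in NP \cite{LaPaugh}.

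\smallskip
\noindent\textbf{Contributions and paper organization.}\\
We prove that deciding whether $c_0(G)\le k$ and deciding whether $\Li(G)\le k$ are PSPACE-complete, even for planar graphs of maximum degree three (Theorem~\ref{th:main}). In particular, neither problem is in NP unless $\mathrm{NP}=\mathrm{PSPACE}$.

The main idea is taken from \cite{BGM}. There, the evader's territory advances along a long path while the pursuers are busy elsewhere, and a tight budget turns this timer into a test of their work. We also follow the plan of \cite{BGM} in treating a prescribed starting position first, and in removing the prescription with extra gadgets and time reversal. Long paths are used as delays in \cite{ASS,KWS} too, and we borrow the word \emph{fuse} from \cite{ASS}.

Two ingredients are new. First, we use many timers of different lengths. The time needed to guard them during a task is then a convex function of the duration of the task, and each task reads this function at its own point. In this way a planar arrangement of timers can test adjacency in an arbitrary graph. Second, we replace cliques by walls with long pendant paths, on which the time spent by walking pursuers can be counted almost exactly.

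Section~2 fixes the notation and Section~3 collects preliminary facts. Section~4 describes the reduction and a strategy for the lions. Section~5 shows that the cops can do no better, and derives the main theorem. Section~6 contains some remarks.

\section{Notation and terminology}

Graphs are finite, simple and undirected. We write $N[X]$ for the closed neighborhood of $X$, $[n]$ for $\{1,\dots,n\}$, and $x^+$ for $\max(x,0)$. The length of a path is its number of edges. In a \emph{walk}, consecutive vertices are equal or adjacent. A \emph{strategy} for $k$ pursuers consists of $k$ walks indexed by the times $t\ge0$. Several pursuers may share a vertex, and $P_t$ is the set of vertices occupied at time $t$.

In the zero-visibility game, a robber who is on $v$ at time $t$ is \emph{caught} if $v\in P_t\cup P_{t+1}$. His territory is therefore given by
\[
R_0=V(G)\setminus(P_0\cup P_1),\qquad R_t=N[R_{t-1}]\setminus(P_t\cup P_{t+1}).
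\]
In the lions game, the vertices outside $P_0$ are contaminated at time $0$. A vertex $v\notin P_t$ is contaminated at time $t\geq1$ if, at time $t-1$, either $v$ was contaminated, or a neighbor $u$ was contaminated and no lion crosses $uv$ between times $t-1$ and $t$. All other vertices are \emph{clean}.

The cops win if $R_t=\emptyset$ for some $t$, and the lions win if all vertices are clean at some time. The least numbers of pursuers with a winning strategy are $c_0(G)$ and $\Li(G)$, respectively.

A \emph{jump} transforms an independent set of a graph $H$ into another one by replacing one vertex. \textsc{Token Jumping} asks whether two given independent sets of the same size are connected by a sequence of jumps. This problem is PSPACE-complete \cite{KMM}; see also \cite{HD,Ito}.

\section{Preliminary results}

The first lemma allows us to prove upper bounds for lions only, and lower bounds for cops only. The two games are also compared in \cite{KWS}.

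\begin{lemma}\label{lem:compare}
$c_0(G)\le\Li(G)$.
\end{lemma}
\begin{proof}
Use the same walks in both games. We claim that every $v\in R_t$ is contaminated at time $t$ in the lions game. This is clear for $t=0$. For $t\ge1$, the vertex $v$ is outside $P_t$ and is equal or adjacent to some $u\in R_{t-1}$. As $u\notin P_{t-1}\cup P_t$, no lion crosses an edge at $u$ in this step. The claim follows by induction.
\end{proof}

\begin{lemma}\label{lem:member}
Deciding whether $c_0(G)\le k$, and deciding whether $\Li(G)\le k$, are in PSPACE.
\end{lemma}
\begin{proof}
We may assume that $k\le|V(G)|$. Guess the moves one step at a time, storing only the last positions of the pursuers and the current territory. Savitch's theorem \cite{Savitch} removes the nondeterminism.
\end{proof}

\begin{lemma}\label{lem:tj}
\textsc{Token Jumping} is PSPACE-hard when the two given sets are disjoint and have size at least two.
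\end{lemma}
\begin{proof}
Let $S$ and $S^*$ be the given sets, of size $K$. The case $K\le1$ is trivial. Add an independent set $S'$ of $K$ new vertices, each adjacent to all old vertices outside $S^*$. Since $S^*\cup S'$ is independent, $S'$ can be reached from $S^*$. Conversely, just before the first jump to a new vertex, the current set has $K-1$ vertices in $S^*$, so it is at most one jump away from $S^*$. Hence $S'$ is reachable from $S$ in the new graph if and only if $S^*$ is reachable from $S$ in the old one.
\end{proof}

\section{Moving tokens with lions}

Fix a graph $H$ on $[N]$ and disjoint independent sets $S,S'$ of size $K\ge2$, so that $N\ge4$. Put
\[
k=200N^5,\qquad \delta=21N^2,\qquad W=2N\delta .
\]
The \emph{weight} $\omega_i$ of $i\in[N]$ is $\delta$ if $i\in S$, $3\delta$ if $i\in S'$, and $2\delta$ otherwise. The weights sum to $W$. The lengths depend on an integer $q$:
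\[
m=q^2,\qquad D=q^4,\qquad \Lambda=q^5,\qquad \ell_r=(5N+r)\Lambda\quad(0\le r<5N).
\]
\emph{Throughout, $O(\cdot)$ hides factors that are bounded by a fixed polynomial in $N$ and do not depend on $q$.} We take $q=N^c$ for a sufficiently large absolute constant $c$. Thus, for example, a term $O(q^4)$ is smaller than $\Lambda/10$.

\smallskip
\noindent\textbf{Blocks.}
A \emph{block} of width $w$ and tooth length $\lambda$ contains $w$ disjoint paths, called \emph{lanes}. The vertices of a lane have \emph{positions} $1,\dots,3m$, from its left end to its right end. For $x\in[m]$, positions $3x-2$, $3x-1$ and $3x$ form \emph{column} $x$.

In each column $x$, lanes $h$ and $h+1$ are joined by a \emph{rung}. This is a path of length $10m$, attached to both lanes at position $3x-2$ if $h$ is odd and at position $3x-1$ if $h$ is even. From position $3x$ of every lane hangs a \emph{tooth}, a path of length $\lambda$. Its end on the lane is its \emph{root}, and its other end is its \emph{tip}.

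The graph $G$ has $N+2$ blocks. Two of them are the \emph{poles} $A$ and $B$, with tooth length $q^3$ and widths
\[
w_A=k-K\delta-(\delta-1),\qquad w_B=k-(W-3K\delta)-(\delta-1).
\]
The others are the \emph{vertex blocks} $j\in[N]$. To define them, let
\[
s_j=(N-2)(2j+1),\qquad \psi(T)=2\sum_{r=0}^{5N-1}(T-\ell_r)^+,\qquad f_j(T)=s_jT-(N-2)\psi(T),
\]
and $V_j=f_j(\ell_j)-\Lambda/2$. Block $j$ has width and tooth length
\[
w_j=k-(4W-\omega_j)-s_j,\qquad \lambda_j=\Big\lfloor \frac{V_j}{2w_jm}\Big\rfloor .
\]
We have $s_j<2N^2$. Since $f_j$ increases up to $\ell_j$, we also have $\Lambda\le V_j\le12N^3\Lambda$. All widths lie between $180N^5$ and $k$, and all tooth lengths lie between $q^3/(3k)$ and $q^3$.

\smallskip
\noindent\textbf{Connectors.}
Blocks are joined by internally disjoint paths between ends of lanes, called \emph{connectors}. A connector is either a \emph{link}, of length $2$, or a \emph{fuse}, of length $\ell_r$ for some $r$. Let $\alpha_i(r)=1$ if $r$ is a neighbor of $i$ in $H$, and $\alpha_i(r)=0$ for every other integer $r$.
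\begin{itemize}
\item There are $3W$ links between $A$ and $B$.
\item Exactly $\omega_i$ lanes of block $i$ have a link to $A$ at their left end and a link to $B$ at their right end.
\item The \emph{$A$-bundle} of $i$ joins left ends of block $i$ to $A$. It has two fuses of length $\ell_r$ for each $r$.
\item The \emph{$B$-bundle} of $i$ joins right ends of block $i$ to $B$. It has $2+\alpha_i(r-1)-2\alpha_i(r)+\alpha_i(r+1)$ fuses of length $\ell_r$ for each $r$.
\end{itemize}
Each bundle has $10N$ fuses, so there are $20N^2\le\delta-2$ fuses in total. Apart from the lanes with two links just described, every lane receives at most one connector. The widths are large enough for this. In $A$, the connectors coming from the blocks of $S$ use left ends and all others use right ends. In $B$, the connectors coming from $A$ and from the blocks of $S'$ use left ends and all others use right ends.

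A \emph{strand} is a component of the subgraph formed by the lanes and the links. It is a path with at most $9m+2$ vertices. Any two vertices on strands are at distance $O(m)$ in $G$.

\begin{lemma}\label{lem:planar}
The connectors can be attached so that $G$ is planar. The graph $G$ is connected, has maximum degree three, and can be built in polynomial time.
\end{lemma}
\begin{proof}
Draw each block in a rectangle, with horizontal lanes and with the teeth inside the faces. Regard the rectangles as points. The connectors then form $N+1$ routes from $A$ to $B$, one through each vertex block and one direct, all made of parallel edges. Draw the routes in the following cyclic order: those through $S$, those through $[N]\setminus(S\cup S')$, the direct one, and those through $S'$. Around each pole, the connectors that must use left ends are consecutive. We can therefore assign distinct lanes of the poles to the connectors without creating crossings. The other assertions are immediate from the construction.
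\end{proof}

A fuse of length $\ell$ must be guarded for about $(T-\ell)^+$ steps during a task of duration $T$. For a set $\Gamma$ of bundles, let $\Psi_\Gamma(T)$ be the sum of $(T-\ell)^+$ over all its fuses. Call $\Gamma$ \emph{safe for $j$} if it has exactly $N-2$ bundles and contains no $B$-bundle of a neighbor of $j$. Cleaning the teeth of block $j$ will take about $V_j$ steps of work, to be done by $s_j$ pursuers who also guard the fuses. The next lemma says when this is possible.

\begin{lemma}\label{lem:convex}
Let $j\in[N]$ and let $\Gamma$ be a set of at least $N-2$ bundles.
\begin{enumerate}
\item[(a)] If $\Gamma$ is safe for $j$, then $s_j\ell_j-\Psi_\Gamma(\ell_j)=V_j+\Lambda/2$, and fewer than $s_j$ of its fuses are shorter than $\ell_j$.
\item[(b)] If $\Gamma$ is not safe for $j$, then $s_jT-\Psi_\Gamma(T)\le V_j-\Lambda/2$ for every $T\geq 0$.
\item[(c)] In both cases, $2\ell_0s_j-\Psi_\Gamma(2\ell_0)\le-\Lambda$.
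\end{enumerate}
\end{lemma}
\begin{proof}
For $h\in[N]$ put
\[
g_h(T)=(T-\ell_{h-1})^+-2(T-\ell_h)^++(T-\ell_{h+1})^+=(\Lambda-|T-\ell_h|)^+ .
\]
An $A$-bundle contributes $\psi$ to $\Psi_\Gamma$, and the $B$-bundle of $i$ contributes $\psi+\sum_h\alpha_i(h)g_h$.

If $\Gamma$ is safe, each bundle contributes $\psi(\ell_j)$ at $T=\ell_j$. Moreover, the number of fuses shorter than $\ell_j$ is $2j$ in an $A$-bundle, and $2j+\alpha_i(j)-\alpha_i(j-1)\le2j$ in a $B$-bundle of $\Gamma$. This gives (a).

The function $f_j$ is concave, with slope $N-2$ just before $\ell_j$ and $-(N-2)$ just after. Hence $f_j(T)\le f_j(\ell_j)-|T-\ell_j|$. If $\Gamma$ is not safe, then $\Psi_\Gamma\ge(N-2)\psi+g_j$, because $\psi\ge g_j$. Now (b) follows from $|T-\ell_j|+g_j(T)\ge\Lambda$.

Finally, $\Psi_\Gamma(2\ell_0)\ge(N-2)5N(5N+1)\Lambda$, while $2\ell_0s_j\le(N-2)5N(4N+2)\Lambda$. This gives (c).
\end{proof}

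\begin{proposition}\label{pro:yes}
If $S'$ can be reached from $S$ by jumps, then $\Li(G)\le k$.
\end{proposition}
\begin{proof}
Let $\X$ be a set of blocks. The lions are \emph{at rest for $\X$} if three conditions hold: the blocks of $\X$ are clean; every connector with an end in $\X$ is clean; and a lion stands on the outer end of each connector with exactly one end in $\X$. The remaining lions stand on lanes. This position can be kept forever.

A lion walking along a path whose inner vertices have degree two pushes the contamination ahead of it. So a lion on the inner end of a connector can clean it and take up its post on the outer end. We do this after each operation below in order to return to rest.

\smallskip
\noindent\emph{Cleaning a block.} We use one \emph{guard} per lane and at least one \emph{worker}. The guards start at position $1$. At each position they wait while the workers clean the rungs and teeth attached there, and then they all step to the right. A rung is cleaned by walking through it, and a tooth by walking to its tip and back. The part behind the guards stays clean, provided that nothing enters through the connectors at the left ends.

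\smallskip
\noindent\emph{Slow operations.} Suppose that the lions are at rest for $\X$. To add a block to $\X$, we clean it with one worker. The lions already on its left ends become guards, and all other posted lions stay where they are. An extra lion is left on each left end whose connector leads outside $\X$. The worker and the lions on fuses number at most $\delta-1$. There are enough lions in the following three cases.
\begin{itemize}
\item Block $j$ is added, and $\X$ contains both poles or neither. At most $2W$ links need a lion, and $k-w_j\ge3W\ge2W+\delta$.
\item Pole $A$ is added to $\X=S$. The left ends of $A$ lead into $\X$ and its right ends lead outside $\X$. Only the $K\delta$ links between $S$ and $B$ need a lion.
\item Pole $B$ is added to $\X=S'\cup\{A\}$. In the same way, only the $W-3K\delta$ links between $A$ and $[N]\setminus S'$ need a lion.
\end{itemize}

\noindent\emph{Timed operations.} Suppose that the lions are at rest for $X\cup\{A\}$, and that a jump replaces $i\in X$ by $j$. We show how to come to rest for $(X\setminus\{i\})\cup\{j,A\}$. Restart the clock at $0$.

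The lions posted on links not incident with block $j$ stay there. There are $4W-\omega_j$ of them: $3W$ on the direct links and $\omega_h$ for each vertex block $h\ne j$. The other $w_j+s_j$ lions become the guards and the $s_j$ workers of block $j$. Those already on its left ends stay there as guards, and the others arrive within $O(m)$ steps. All connectors at the left ends of block $j$ are clean and lead to $A$.

The abandoned bundles are the $B$-bundle of $i$ and a set $\Gamma$. The latter consists of the $B$-bundles of $X\setminus\{i\}$ and the $A$-bundles of $[N]\setminus(X\cup\{j\})$, so it is safe for $j$. An abandoned fuse of length $\ell$ delivers no contamination before time $\ell$.

Block $i$ is given up as follows. At time $\ell_0-\Lambda$, the $\omega_i$ lions on its links to $B$ walk simultaneously along their strands to the left ends of block $i$, and stay there. They arrive before time $\ell_0$. The contamination behind them cannot overtake them, because rungs join equal positions. So the links from block $i$ to $A$ are protected. The $A$-bundle of $i$ delivers nothing before time $2\ell_0-\Lambda>\ell_j$.

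Assign a different worker to each fuse of $\Gamma$ whose length $\ell$ is less than $\ell_j$. By Lemma~\ref{lem:convex}(a), some worker remains unassigned. The teeth of each column are cleaned in rounds. In a round, each available worker takes one tooth, as long as teeth remain in the column. A round lasts $2\lambda_j+O(m)$ steps. An assigned worker is available for the rounds that start before time $\ell-D$. It then goes to the clean end of its fuse, which it reaches before time $\ell$.

Suppose that block $j$ is not finished at time $\ell_j-D$. By then the workers have devoted to it at least
\[
s_j(\ell_j-D)-\Psi_\Gamma(\ell_j)=V_j+\Lambda/2-O(q^4)
\]
steps in total. Cleaning teeth accounts for at most $2\lambda_jw_jm\le V_j$ of these steps. Idleness in the last round of each column accounts for at most $2\lambda_js_jm\le s_jV_j/w_j<\Lambda/4$. Travel and the cleaning of rungs account for $O(m^2)=O(q^4)$. This is a contradiction.

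So at time $\ell_j-D$ block $j$ is clean, and its guards stand on its right ends. More than $20N^2$ of them are not on a connector. These go to the clean ends of the unguarded fuses of $\Gamma$ and of the $A$-bundle of $i$, and arrive before time $\ell_j$. The lions then return to rest.

\smallskip
To clear $G$, add the blocks of $S$ and then $A$ by slow operations. Follow the jumps from $S$ to $S'$ by timed operations. Finally, add $B$ and then the remaining vertex blocks by slow operations.
\end{proof}

\section{On the computational complexity of $c_0(G)$ and $\Li(G)$}

We now fix a winning strategy for $k$ cops on $G$ and extract a sequence of jumps from it. In this section a vertex is \emph{contaminated} at time $t$ if it lies in $R_t$, and \emph{clean} otherwise. A contaminated vertex remains contaminated until a cop visits it.

A \emph{short track} is a directed subpath of a strand. A \emph{long track} is a directed path made of a fuse and the two lanes at its ends. The \emph{run} with departure time $u$ on a track $v_0\dots v_p$ is the robber's walk that is on $v_h$ at time $u+h$. A cop \emph{meets} this run if, for some $h$, the cop is on $v_h$ at time $u+h$ or $u+h+1$. The run \emph{lies in} $[t_1,t_2]$ if $u\ge t_1$ and $u+p+1\le t_2$. An \emph{epoch} is an interval $[eD,(e+1)D]$, where $e\ge0$ is an integer.

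A lane is a \emph{source at time $t$} if $2k+2$ of its tips are contaminated throughout $[t-2D,t+2D]$. It is a \emph{sink at time $t$} if $2k+2$ of its tips are clean throughout this interval.

\begin{lemma}\label{lem:met}
A run is met by some cop in each of the following cases.
\begin{enumerate}
\item[(a)] It traverses, during $[t,t+D]$, a lane that is a source at time $t$. Later it traverses, during $[t',t'+D]$, another lane that is a sink at time $t'$.
\item[(b)] It traverses, during $[t,t+D]$, a lane that is both a source and a sink at time $t$, in a suitable direction that depends only on the lane and on $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (b), compare the $(k+1)$-th contaminated tip from the left with the $(k+1)$-th clean tip from the left, among those in the definitions. This gives a direction in which $k+1$ contaminated tips precede $k+1$ clean ones. So in both cases the run passes the roots of $k+1$ teeth with contaminated tips, all on one lane. Afterwards it passes the roots of $k+1$ teeth with clean tips, all on one lane. Suppose that no cop meets it.

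For each tooth of the first group, consider the walk that descends from the tip at unit speed and reaches the root together with the run. Let $z$ be the last of these roots, let $u$ be the time when the run is on $z$, and let $\varphi(v)$ be the distance from $v$ to $z$ in $G$. A lane is a shortest path, since any detour uses a whole rung or a whole fuse. Hence time plus $\varphi$ equals $u$ along all these walks, and also along the run on this lane up to $z$.

Along the walk of a cop, time plus $\varphi$ never decreases. It equals $u$ or $u+1$ when the cop catches one of the descending walks. A cop catching two of them would, in between, stand on a root with this quantity equal to $u$ or $u+1$, and so would meet the run. Thus each cop catches at most one descending walk, and one of them is never caught. The run is therefore contaminated from $z$ on.

Now consider the walks that leave the run and climb the teeth of the second group. The same argument applies to time minus the distance from the first root of that group. One of these walks reaches its tip uncaught, although this tip is clean. This is a contradiction.
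\end{proof}

A cop moving against a track meets two new runs per step. The long rungs prevent him from keeping up this rate.

\begin{lemma}\label{lem:budget}
Let $I=[t_1,t_2]$ be a union of epochs, of length $T\le2\ell_0$. For each epoch of $I$, choose tracks that are pairwise at distance at least two, the long tracks being the same in all epochs. Consider the runs on chosen short tracks that lie in their epoch, and the runs on chosen long tracks that lie in $I$. Suppose that the cops meet $M$ of these runs, and that during $I$ they visit $M'$ tips of a block with tooth length $\lambda$. Then
\[
M+(2\lambda-2)M'\le kT+O(q^3).
\]
\end{lemma}
\begin{proof}
Fix a cop. He \emph{earns} $1$ when he meets one of the runs for the first time, and $2\lambda-2$ when he visits one of the tips for the first time. We show that he earns at most $T+O(q^3)$.

For each epoch, define a function $\varphi$ on each strand as follows. It decreases by one along each edge of a chosen track. On an edge with exactly one end on a chosen track, it is larger by one at that end. It is constant along the other edges. Such a function exists because a strand is a path and no edge joins two chosen tracks. Its values on a strand differ by at most $9m+1$.

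Split the cop's walk into \emph{strand moves}, which stay on a strand, and \emph{excursions}, whose inner vertices lie in one tooth, rung or fuse. The first and last excursions may be truncated by the ends of $I$. At the start of each epoch he meets at most two of its runs, and we count these separately.

A strand move from $v$ to $v'$ earns at most $1+\varphi(v')-\varphi(v)$. Indeed, on a track he earns at most $0$, $1$ or $2$ according as he moves forward, waits or moves backward. He earns at most $2$ when entering a track, and nothing when his new position is on no track.

An excursion of $d$ steps that returns to its starting vertex earns at most $d$. To see this, suppose first that it is in the fuse of a chosen track. Then time minus position along the track is nondecreasing and grows by $d$, so he meets at most $d$ new runs. In any other excursion he meets at most two new runs, upon his return. Here $d\ge2$, and $d\ge2\lambda$ if he reaches one of the tips.

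An excursion that traverses a rung takes $d\ge10m$ steps and earns at most $2\le d-(9m+1)$.

The remaining excursions are truncated or traverse a fuse. There are at most four of them, since $T\le2\ell_0$. We claim that each earns at most $d+O(q^3)$. This is clear unless it is in the fuse, of length $\ell$, of a chosen track of length $p$. In that case let it last from time $\tau_1$ to time $\tau_2$, and recall that the runs considered depart in $[t_1,t_2-p]$.
\begin{itemize}
\item If it starts at time $t_1$ or at the upstream end of the fuse, the runs it meets depart in $[\tau_1-3m-1,\tau_2]$.
\item If it starts at the downstream end and stops at time $t_2$, they depart in $[\tau_1-p-1,\tau_2-p]$.
\item If it goes from the downstream end to the upstream end, then $d\ge\ell\ge T-\ell$, and at most $T-\ell$ runs of this track are considered at all.
\end{itemize}
This proves the claim.

Cut the walk at the traversals of rungs, at these last excursions, and at the changes of epoch. A change of epoch inside an excursion is postponed to the end of the excursion. Between two cuts the terms in $\varphi$ telescope to at most $9m+1$. If the next cut is the traversal of a rung, that traversal pays for this amount. There are $O(q)$ other cuts, as $T/D=O(q)$. The total excess over $T$ is therefore $O(q^3)$.
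\end{proof}

A cop needs at least $2q^3/(3k)$ steps to go from one tip to another. So there is an integer $\nu=O(q)$ such that the cops visit at most $\nu$ tips in any $10D$ consecutive steps. Put $\eta=5k+\nu$ and $\theta=\eta+\nu+2k+2$, so that $\theta=O(q)$. Let $d_t(L)$ be the number of contaminated tips of a lane $L$ at time $t$. The next proof uses the fact that a pursuer protects at most two vertices per step, as in \cite{Brass,Berger}.

\begin{lemma}\label{lem:similar}
If $L$ and $L'$ are lanes of the same block, then $d_{t+D}(L')\ge d_t(L)-\eta$ for all $t\ge0$.
\end{lemma}
\begin{proof}
Consider the columns in which the tip of $L$ is contaminated at time $t$, the tip of $L'$ is clean at time $t+D$, and neither tip is visited during $[t,t+D+1]$. It suffices to show that there are at most $5k$ of them. There are none if $L=L'$.

In such a column, the first tip is contaminated and the second is clean throughout $[t,t+D]$. They are joined inside the column by a path of length $O(q^3)\le D/2$. So at least $D/2$ walks at unit speed along this path must be caught during $[t,t+D]$. No two of these walks, in the same column or in different columns, are on the same vertex at the same time. At most $2k$ of them are caught at each time. The number of columns is thus at most $2k(D+1)/(D/2)\le5k$.
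\end{proof}

For a given block, let $y(t)$ be the number of contaminated tips of its first lane. We give the block a \emph{status}. It is \emph{dirty} at time $0$. It becomes \emph{cleared} as soon as $y(t)<\theta$, it becomes dirty again as soon as $y(t)>m-\theta$, and so on. Eventually every block is cleared.

By Lemma~\ref{lem:similar} and the choice of $\theta$, every lane of the block is a source at time $t$ if $y(t-3D)\ge\theta$. Likewise, every lane is a sink at time $t\geq 2D$ if $y(t+3D)\le m-\theta$. In particular:
\begin{equation}\label{eq:status}
\begin{array}{l}
\text{the lanes of a block that is dirty at time $t-3D$ are sources at time $t$;}\\
\text{the lanes of a block that is cleared at time $t+3D$ are sinks at time $t$.}
\end{array}
\end{equation}

Suppose that a block becomes cleared at time $b$, and let $a$ be the last earlier time with $y(a)>m-\theta$. We call $[a,b]$ a \emph{sweep} of the block. We have $\theta\le y(t)\le m-\theta$ for $a<t<b$. So all lanes of the block are both sources and sinks at every time $t$ with $a+3D<t<b-3D$. Since $y$ drops by at most $\nu$ in $D$ steps, and $m=q^2$, every sweep is longer than $100ND$. The \emph{window} of the sweep is the union of the epochs contained in $[a+12D,b-4D]$.

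\begin{lemma}\label{lem:overlap}
Two sweeps overlap in at most $8D$ steps.
\end{lemma}
\begin{proof}
Sweeps of the same block do not overlap. If sweeps of two blocks overlap in more than $8D$ steps, then all lanes of both blocks are sources and sinks at the start of some epoch. Choose these lanes as tracks, directed as in Lemma~\ref{lem:met}(b). Each carries at least $D-10m$ runs lying in the epoch, and all these runs are met. By Lemma~\ref{lem:budget}, the two widths $w,w'$ satisfy $(w+w')(D-10m)\le kD+O(q^3)$. Hence $w+w'\le k$, which is false.
\end{proof}

We order the sweeps by their ends, which are distinct by Lemma~\ref{lem:overlap}. If a sweep $[a,b]$ has window $[t_1,t_2]$, then the previous sweep ends by time $a+8D$. So no block becomes cleared during $[t_1-3D,t_2+3D]$, and each block changes status at most once in this interval.

For each sweep of a pole we may therefore fix a \emph{test time}. This is the start $t$ of an epoch of the window such that no block changes status during $[t-3D,t+3D]$.

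\begin{lemma}\label{lem:pole}
At the test time of a sweep of $A$, the vertex blocks whose status differs from that of $B$ have total weight at most $K\delta$. At the test time of a sweep of $B$, those whose status differs from that of $A$ have total weight at most $W-3K\delta$.
\end{lemma}
\begin{proof}
Consider a sweep of $A$, and let $\omega$ be the total weight in question. In the epoch that starts at the test time, choose the $w_A$ lanes of $A$ as tracks, directed as in Lemma~\ref{lem:met}(b). For each vertex block $i$ whose status differs from that of $B$, add $\omega_i$ tracks. Each consists of a link between $i$ and $B$ with its two lanes, directed from the dirty block to the cleared one.

These tracks are pairwise at distance at least two. All their runs lying in the epoch are met, by \eqref{eq:status} and Lemma~\ref{lem:met}. As in the previous proof, Lemma~\ref{lem:budget} gives $w_A+\omega\le k$, that is, $\omega\le K\delta+\delta-1$. Since $\omega$ is a multiple of $\delta$, we get $\omega\le K\delta$. The proof for $B$ is the same.
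\end{proof}

Given a sweep with window $[t_1,t_2]$, call another block \emph{steady} if its status is constant during $[t_1-3D,t_2+3D]$.

\begin{lemma}\label{lem:vertex}
Consider a sweep of a vertex block $j$ during which the poles are steady and have different statuses. Let $\Gamma$ be a set of at least $N-2$ bundles, each joining two steady blocks with different statuses. Then $\Gamma$ is safe for $j$.
\end{lemma}
\begin{proof}
In each epoch of the window, choose the following tracks:
\begin{itemize}
\item the $w_j$ lanes of block $j$, directed as in Lemma~\ref{lem:met}(b);
\item the $4W-\omega_j$ strands that join the two poles and avoid block $j$, directed from the dirty pole to the cleared one;
\item the long tracks of all fuses of $\Gamma$, directed from the dirty block to the cleared one.
\end{itemize}
They are pairwise at distance at least two, and $k-s_j$ of them are short. All runs considered in Lemma~\ref{lem:budget} are met, by \eqref{eq:status} and Lemma~\ref{lem:met}. In a union of consecutive epochs of length $T\le2\ell_0$, the number of these runs is at least
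\[
(k-s_j)T+\Psi_\Gamma(T)-O(q^3).
\]
If the window had length at least $2\ell_0$, Lemma~\ref{lem:budget} applied to its first $2\ell_0$ steps would give $\Psi_\Gamma(2\ell_0)\le2\ell_0s_j+O(q^3)$. This contradicts Lemma~\ref{lem:convex}(c). So the window has length $T<2\ell_0$.

Let $[a,b]$ be the sweep. By Lemma~\ref{lem:similar}, each lane of block $j$ has at least $m-\theta-\eta$ contaminated tips at time $a+D$, and at most $\theta+\eta$ at time $b-D$. Only $O(q)$ tips are visited in the parts of the sweep outside the window. Thus at least $w_jm-O(q)$ tips of block $j$ are visited in the window. Moreover,
\[
(2\lambda_j-2)(w_jm-O(q))\ge V_j-O(q^4).
\]
Lemma~\ref{lem:budget} now gives $s_jT-\Psi_\Gamma(T)\ge V_j-O(q^4)$. By Lemma~\ref{lem:convex}(b), $\Gamma$ is safe for $j$.
\end{proof}

\begin{proposition}\label{pro:no}
If $c_0(G)\le k$, then $S'$ can be reached from $S$ by jumps.
\end{proposition}
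\begin{proof}
Call a sweep of a pole \emph{closing} if the other pole is cleared at its test time. The last sweep of a pole is closing, because both poles are cleared in the end. Take the first closing sweep. Let $Z$ be its pole, $Y$ the other pole, and $\tau^*$ its test time.

Take the last earlier sweep of $Y$, and let $\tau_0$ be its test time. This sweep is not closing, so $Z$ is dirty at time $\tau_0$. The pole $Y$ stays cleared from the end of this sweep until $\tau^*$. No sweep of $Z$ lies between the two sweeps, since it would be closing. Hence $Z$ is dirty from $\tau_0$ to $\tau^*$.

The sweeps in between are therefore sweeps of vertex blocks $j_1,\dots,j_r$, and Lemma~\ref{lem:vertex} applies to each of them. Let $\tau_1,\dots,\tau_r$ be their ends, and put $\tau_{r+1}=\tau^*$. Let $X_h\subseteq[N]$ be the set of vertex blocks that are cleared at time $\tau_h$. Then $X_{r+1}\subseteq X_r$, and $X_h\subseteq X_{h-1}\cup\{j_h\}$ for $h\in[r]$. Partition $[N]\setminus\{j_h\}$ into
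\[
C_h=X_h\setminus\{j_h\},\qquad Q_h=[N]\setminus(X_{h-1}\cup\{j_h\}),\qquad E_h=X_{h-1}\setminus(X_h\cup\{j_h\}).
\]
During the $h$-th sweep, the blocks of $C_h$ are steady and cleared, and those of $Q_h$ are steady and dirty. Each of them has one bundle leading to the pole of opposite status. This gives $N-1-|E_h|$ bundles. Lemma~\ref{lem:vertex} yields the following.
\begin{itemize}
\item[($*$)] We have $E_h\ne\emptyset$. If $|E_h|=1$, then $j_h$ has no neighbor in $C_h$ when $Y=A$, and no neighbor in $Q_h$ when $Y=B$.
\end{itemize}

\noindent\textbf{Case 1: $Y=A$.} By Lemma~\ref{lem:pole}, $X_0$ has weight at most $K\delta$ and $X_{r+1}$ has weight at least $3K\delta$. So $|X_0|\le K$, with equality only if $X_0=S$. Similarly, $|X_{r+1}|\ge K$, with equality only if $X_{r+1}=S'$. By ($*$),
\[
|X_h|\le|X_{h-1}|+1-|E_h|\le|X_{h-1}|\qquad\text{for } h\in[r].
\]
Hence all the sets $X_h$ have size $K$, with $X_0=S$ and $X_r=X_{r+1}=S'$. Furthermore, $|E_h|=1$, and $X_h$ is obtained from $X_{h-1}$ by replacing the element of $E_h$ with $j_h$. By ($*$) and induction, each $X_h$ is independent. This is a sequence of jumps from $S$ to $S'$.

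\smallskip
\noindent\textbf{Case 2: $Y=B$.} We reverse time, and write $\overline X=[N]\setminus X$. By Lemma~\ref{lem:pole}, $\overline X_{r+1}$ has weight at most $K\delta$ and $\overline X_0$ has weight at least $3K\delta$. We have $\overline X_r\subseteq\overline X_{r+1}$ and $\overline X_{h-1}\subseteq\overline X_h\cup\{j_h\}$. In passing from $\overline X_h$ to $\overline X_{h-1}$, the elements other than $j_h$ that are kept form $Q_h$, and those that are lost form $E_h$. So the argument of Case~1 applies to $\overline X_{r+1},\overline X_r,\dots,\overline X_0$. It shows that $\overline X_r,\dots,\overline X_0$ is a sequence of jumps from $S$ to $S'$.
\end{proof}

The main result now follows.

\begin{theorem}\label{th:main}
Given a graph $G$ and an integer $k$, deciding whether $c_0(G)\le k$ and deciding whether $\Li(G)\le k$ are PSPACE-complete. This holds even if $G$ is a connected planar graph of maximum degree three.
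\end{theorem}
\begin{proof}
Membership is Lemma~\ref{lem:member}. For hardness, start from an instance given by Lemma~\ref{lem:tj} and build $G$ and $k$ as in Section~4. By Lemma~\ref{lem:planar}, this takes polynomial time and $G$ has the required form. If $S'$ is reachable from $S$, then $c_0(G)\le\Li(G)\le k$ by Lemma~\ref{lem:compare} and Proposition~\ref{pro:yes}. Otherwise, $k<c_0(G)\le\Li(G)$ by Proposition~\ref{pro:no} and Lemma~\ref{lem:compare}.
\end{proof}

\section{Concluding remarks}

The reduction shows that it is PSPACE-hard to distinguish $\Li(G)\le k$ from $c_0(G)>k$. The hardness therefore extends to every graph parameter that lies between $c_0$ and $\Li$. Since a strategy can be checked in time polynomial in its length, neither game has a polynomial bound on the length of shortest winning strategies, even on planar graphs of maximum degree three, unless $\mathrm{NP}=\mathrm{PSPACE}$. The degree bound is best possible, because connected graphs of maximum degree two are paths and cycles.

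The number of pursuers is part of the input, and our proof says nothing about a fixed number of them. It also uses the fact that the pursuers walk, notably in Lemma~\ref{lem:met} and in the bound $\nu$. It therefore does not directly give a planar version of the results of \cite{BM}.

Finally, the lions game originates on grids, and it would be natural to extend Theorem~\ref{th:main} to subgraphs of the square grid. The obstacle in our construction is that links have to be much shorter than rungs.

\begin{thebibliography}{99}

\bibitem{ASS} J. Althoetmar, J. Schade, T. Sch\"urenberg. Complexity of firefighting on graphs. arXiv:2505.11082, 2025.

\bibitem{BGM} W. Ben-Ameur, H. Gahlawat, A. Maddaloni. Hunting a rabbit: complexity, approximability and some characterizations. arXiv:2502.15982, 2025.

\bibitem{BM} W. Ben-Ameur, A. Maddaloni. PSPACE-completeness of the Hunters and Rabbit game. arXiv:2610.18537, 2026.

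\bibitem{Berger} F. Berger, A. Gilbers, A. Gr\"une, R. Klein. How many lions are needed to clear a grid? \emph{Algorithms} 2(3):1069--1086, 2009.

\bibitem{BRM} D. Bertschinger, M. M. Reddy, E. Mann. Lions and contamination: monotone clearings. \emph{Computational Geometry} 110:101961, 2023.

\bibitem{Brass} P. Brass, K. D. Kim, H.-S. Na, C.-S. Shin. Escaping offline searchers and isoperimetric theorems. \emph{Computational Geometry} 42(2):119--126, 2009.

\bibitem{DDTY1} D. Dereniowski, D. Dyer, R. M. Tifenbach, B. Yang. Zero-visibility cops and robber and the pathwidth of a graph. \emph{Journal of Combinatorial Optimization} 29:541--564, 2015.

\bibitem{DDTY2} D. Dereniowski, D. Dyer, R. M. Tifenbach, B. Yang. The complexity of zero-visibility cops and robber. \emph{Theoretical Computer Science} 607:135--148, 2015.

\bibitem{DSZ} A. Dumitrescu, I. Suzuki, P. \.Zyli\'nski. Offline variants of the ``lion and man'' problem. \emph{Theoretical Computer Science} 399(3):220--235, 2008.

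\bibitem{HD} R. A. Hearn, E. D. Demaine. PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation. \emph{Theoretical Computer Science} 343:72--96, 2005.

\bibitem{Ito} T. Ito, E. D. Demaine, N. J. A. Harvey, C. H. Papadimitriou, M. Sideri, R. Uehara, Y. Uno. On the complexity of reconfiguration problems. \emph{Theoretical Computer Science} 412:1054--1065, 2011.

\bibitem{KMM} M. Kami\'nski, P. Medvedev, M. Milani\v{c}. Complexity of independent set reconfigurability problems. \emph{Theoretical Computer Science} 439:9--15, 2012.

\bibitem{KWS} D. Kim, E. Woo, D. Shin. Lions and contamination: trees and general graphs. arXiv:2604.18949, 2026.

\bibitem{Kinnersley} W. B. Kinnersley. Cops and Robbers is EXPTIME-complete. \emph{Journal of Combinatorial Theory, Series B} 111:201--220, 2015.

\bibitem{LaPaugh} A. S. LaPaugh. Recontamination does not help to search a graph. \emph{Journal of the ACM} 40(2):224--245, 1993.

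\bibitem{Savitch} W. J. Savitch. Relationships between nondeterministic and deterministic tape complexities. \emph{Journal of Computer and System Sciences} 4(2):177--192, 1970.

\bibitem{Tosic} R. To\v{s}i\'c. Vertex-to-vertex search in a graph. In \emph{Graph Theory (Dubrovnik, 1985)}, pages 233--237.

\end{thebibliography}

\end{document}
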